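\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\cast}{\circledast}
\newcommand{\bast}{\mathbin{\bar{*}}}
\newcommand{\z}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ones}[1]{{\underbrace{1,\ldots,1}_{#1}}}
\DeclareMathOperator{\Li}{Li}

\title{A short proof of the Kaneko--Xu--Yamamoto formula for the Kawashima function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaneko, Xu and Yamamoto proved a regularization theorem for multiple zeta
values of Hurwitz type. They used it to express the Kawashima function by
regularized polynomials, and so to derive Kawashima's relation.
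We give short, self-contained and mutually independent proofs of their two
theorems. The first follows from one Laplace integral. The second is Gauss's
evaluation of ${}_2F_1(1)$ with two non-commuting parameters, and follows from
one telescoping sum.
\end{abstract}

\section{Introduction}

Let $x>-1$ be a real number. Shifting the summation variables of a multiple
zeta value by $x$ gives the series
\[
\z^{(x)}(k_1,\ldots,k_r)=\sum_{0<m_1<\cdots<m_r}
\frac1{(m_1+x)^{k_1}\cdots(m_r+x)^{k_r}},
\]
where the $k_i$ are positive integers and $k_r>1$.
Kaneko, Xu and Yamamoto \cite{KXY} proved two theorems on these series for
$|x|<1$. The first (Theorem~\ref{thm:reg}) compares two regularizations of the
divergent case $k_r=1$. The second (Theorem~\ref{thm:main}) writes the
Kawashima function, defined by its Taylor series, in terms of regularized
polynomials. It implies Kawashima's relation \cite{Kaw}. In \cite{KXY}, the
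first theorem is obtained by computing both regularizations explicitly, with
integrals on posets and stuffle identities from \cite{KY}. The second is deduced
from the first by means of differential equations for a two-variable Kawashima
function, an induction on the weight, and the antipode relation.

In \S\ref{sec:reg} we show that neither regularization has to be computed: the
classical argument for $x=0$ (\cite{BdM,IKZ}), written as a Laplace integral,
applies to every $x$. Our main contribution is \S\ref{sec:Kaw}, where the second
theorem is proved without the first, and with no integrals, differential
equations or induction on the weight. The method is that of Gauss, in a
non-commutative setting studied by Schlosser \cite{S}. These sources and other
related proofs are discussed in \S\ref{sec:rem}.

\section{Regularizations}\label{sec:reg}

An index is a finite sequence $\bk=(k_1,\ldots,k_r)$ of positive integers.
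For an integer $N\ge1$ and $0<t<1$, put
\begin{align*}
\z_N^{(x)}(\bk)&=\sum_{0<m_1<\cdots<m_r<N}
\frac1{(m_1+x)^{k_1}\cdots(m_r+x)^{k_r}},\\
\Li_\bk^{(x)}(t)&=\sum_{0<m_1<\cdots<m_r}
\frac{t^{m_r+x}}{(m_1+x)^{k_1}\cdots(m_r+x)^{k_r}}.
\end{align*}
Both are $1$ for the empty index $\varnothing$. We omit the superscript when
$x=0$, and write $\psi=\Gamma'/\Gamma$ and $\gamma=-\psi(1)$. The letter $p$
denotes a positive exponent which may change from line to line. Implied
constants may depend on $x$ and $\bk$.

\begin{prop}[{\cite[Proposition 2.1]{KXY}}]\label{prop:poly}
For every index $\bk$ there are unique polynomials
$Z_*^{(x)}(\bk;T),\,P^{(x)}(\bk;T)\in\R[T]$ such that
\begin{align}
\z_N^{(x)}(\bk)&=Z_*^{(x)}\bigl(\bk;\log N-\psi(1+x)\bigr)
+O(N^{-1}\log^pN)&&(N\to\infty),\label{eq:Z}\\
\Li_\bk^{(x)}(t)&=P^{(x)}\bigl(\bk;-\log(1-t)\bigr)
+O\bigl((1-t)\lvert\log(1-t)\rvert^p\bigr)&&(t\to1).\label{eq:P}
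\end{align}
\end{prop}

\begin{proof}
A non-zero polynomial cannot tend to $0$ along a sequence tending to infinity,
which gives uniqueness. We prove \eqref{eq:Z} by induction on $r$, the case
$r=0$ being trivial. By the induction hypothesis there is a polynomial $R$
(zero if $k_r>1$) with
\[
\z_{N+1}^{(x)}(\bk)-\z_N^{(x)}(\bk)
=\frac{\z_N^{(x)}(k_1,\ldots,k_{r-1})}{(N+x)^{k_r}}
=\frac{R'(\log N)}N+O(N^{-2}\log^pN).
\]
By Taylor's formula, the sequence $\z_N^{(x)}(\bk)-R(\log N)$ therefore has
increments $O(N^{-2}\log^pN)$. So it equals a constant plus $O(N^{-1}\log^pN)$,
and a translation of the variable gives \eqref{eq:Z}. The existence of
$P^{(x)}$ is shown together with the next theorem.
\end{proof}

Following \cite{IKZ}, let $\rho\colon\R[T]\to\R[T]$ be the linear map for which
$\rho(e^{Ty})=e^{\gamma y}\,\Gamma(1+y)\,e^{Ty}$ holds coefficientwise in $y$.

\begin{thm}[{\cite[Theorem 2.2]{KXY}}]\label{thm:reg}
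Every index $\bk$ satisfies
\[
P^{(x)}(\bk;T)=\rho\bigl(Z_*^{(x)}(\bk;T-\gamma-\psi(1+x))\bigr).
\]
\end{thm}

\begin{proof}
Euler's integral gives
$e^{\gamma y}\,\Gamma(1+y)\,e^{Ty}=\int_0^\infty e^{-u}e^{(T+\gamma+\log u)y}\,du$.
Comparing Taylor coefficients at $y=0$, we find that for every $Q\in\R[T]$,
\begin{equation}\label{eq:rho}
(\rho Q)(T)=\int_0^\infty e^{-u}\,Q(T+\gamma+\log u)\,du.
\end{equation}

We may assume $\bk\ne\varnothing$. Take
$Q(T)=Z_*^{(x)}(\bk;T-\gamma-\psi(1+x))$, and for $v>0$ define $S(v)$ and
$E(v)$ by
\[
S(v)=\sum_{\substack{0<m_1<\cdots<m_r\\ m_r+x<v}}
\frac1{(m_1+x)^{k_1}\cdots(m_r+x)^{k_r}}=Q(\gamma+\log v)+E(v).
\]
The function $E$ is integrable on bounded intervals, and \eqref{eq:Z} with
$N=\lceil v-x\rceil$ gives $E(v)=O(v^{-1}\log^pv)$ as $v\to\infty$.
Put $t=e^{-\delta}$. From $t^{m+x}=\delta\int_{m+x}^\infty e^{-\delta v}dv$ and
\eqref{eq:rho} we get
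\[
\Li_\bk^{(x)}(t)=\delta\int_0^\infty e^{-\delta v}S(v)\,dv
=(\rho Q)(-\log\delta)+\delta\int_0^\infty e^{-\delta v}E(v)\,dv.
\]
As $\delta\to0$, the ranges $(0,2)$, $(2,1/\delta)$ and $(1/\delta,\infty)$
contribute $O(1)$, $O(\lvert\log\delta\rvert^{p+1})$ and
$O(\lvert\log\delta\rvert^{p})$ to the last integral. Since
$\log\delta=\log(1-t)+O(1-t)$, the polynomial $\rho Q$ satisfies \eqref{eq:P}.
\end{proof}

\section{The Kawashima function and its product rule}\label{sec:Kaw}

In this section $|x|<1$, and the only result we take from \S\ref{sec:reg} is
\eqref{eq:Z}. Put
\[
\z_N^\star(\bk)=\sum_{0<m_1\le\cdots\le m_r<N}\frac1{m_1^{k_1}\cdots m_r^{k_r}},
\qquad s_n(\bk)=\z_{n+1}^\star(\bk)-\z_n^\star(\bk),
\]
with $\z_N^\star(\varnothing)=1$. Let $\bk^\star$ be the formal sum of the
indices obtained from $\bk$ by turning any subset of its commas into plus
signs. Functions of indices are extended linearly to formal sums. Then
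$\z_N^\star(\bk)=\z_N(\bk^\star)$, so that
$Z_*^\star(\bk;T)\coloneqq Z_*(\bk^\star;T)$ satisfies
\begin{equation}\label{eq:Zstar}
\z_N^\star(\bk)=Z_*^\star(\bk;\log N+\gamma)+O(N^{-1}\log^pN).
\end{equation}

We encode an index by a word in two letters $a$ and $b$:
\[
w(\bk)=ba^{k_1-1}\cdots ba^{k_r-1},\qquad w(\varnothing)=1.
\]
For $\bk\neq\varnothing$, the Hoffman dual $\bk^\vee$ is the index whose word
arises from $w(\bk)$ by exchanging $a$ and $b$ in all positions but the first.
The Kawashima function is given by $F(\varnothing;x)=1$ and, for
$\bk\ne\varnothing$, by
\begin{equation}\label{eq:F}
F(\bk;x)=\sum_{m=1}^\infty(-1)^{m-1}
\z\bigl((\ones{m})\cast(\bk^\vee)^\star\bigr)x^m.
\end{equation}
Here, in the notation of \cite{KY,KXY},
\begin{equation}\label{eq:cast}
\z\bigl((\ones{m})\cast\bl^\star\bigr)
=\sum_{0<n_1<\cdots<n_m}\frac{s_{n_m}(\bl)}{n_1\cdots n_m}.
\end{equation}

\begin{thm}[{\cite[Theorem 3.1]{KXY}}]\label{thm:main}
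Every index $\bk=(k_1,\ldots,k_r)$ satisfies
\[
F(\bk;x)=\sum_{j=0}^r(-1)^{r-j}Z_*^\star(k_1,\ldots,k_j;T)\,
Z_*^{(x)}\bigl(k_r,\ldots,k_{j+1};T-\gamma-\psi(1+x)\bigr).
\]
\end{thm}

Let $\bast$ be the bilinear product with unit $\varnothing$ determined by
\begin{equation}\label{eq:bast}
(\bk,k)\bast(\bl,l)=\bigl(\bk\bast(\bl,l),k\bigr)
+\bigl((\bk,k)\bast\bl,l\bigr)-(\bk\bast\bl,k+l).
\end{equation}

\begin{cor}[Kawashima \cite{Kaw}]\label{cor:Kaw}
Let $\bk$ and $\bl$ be non-empty indices. Then
$F(\bk;x)F(\bl;x)=F(\bk\bast\bl;x)$. Equivalently, for all $m\ge1$,
\[
\sum_{\substack{i+j=m\\ i,j\ge1}}
\z\bigl((\ones{i})\cast(\bk^\vee)^\star\bigr)
\z\bigl((\ones{j})\cast(\bl^\vee)^\star\bigr)
=-\z\bigl((\ones{m})\cast((\bk\bast\bl)^\vee)^\star\bigr).
\]
\end{cor}

Both statements will be read off from one identity in the ring
$\R\langle\!\langle a,b\rangle\!\rangle$ of non-commutative formal power series.
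Limits and estimates in this ring are meant word by word, and the implied
constants may depend on the word. For $z>0$ put
\[
L(z)=(z-a-b)(z-a)^{-1}=1-\sum_{k=1}^\infty\frac{ba^{k-1}}{z^k},
\]
and let $U_N(x)=L(N-1+x)\cdots L(2+x)L(1+x)$, with $U_1(x)=1$.
Multiplying out, and expanding each $L(m)^{-1}$ as a geometric series, we have
\begin{equation}\label{eq:U}
U_N(x)=\sum_\bk(-1)^r\z_N^{(x)}(k_r,\ldots,k_1)\,w(\bk),\qquad
U_N(0)^{-1}=\sum_\bk\z_N^\star(\bk)\,w(\bk).
\end{equation}

\begin{prop}\label{prop:Gauss}
The generating series of the Kawashima functions is
\[
\sum_\bk F(\bk;x)\,w(\bk)=\lim_{N\to\infty}U_N(0)^{-1}U_N(x).
\]
\end{prop}

The proof uses a non-commutative version of the beta function. Define series
$B_{n,N}$ for integers $n\ge0$ and $N\ge1$ by $B_{0,1}=1$ and
\begin{align}
B_{n+1,N}&=B_{n,N}\cdot(n-b)(n+N-a-b)^{-1},\label{eq:Bn}\\
B_{n,N+1}&=B_{n,N}\cdot(N-a)(n+N-a-b)^{-1}.\label{eq:BN}
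\end{align}
These rules are consistent. Indeed, put $u=n-b$ and $v=N-a$. The two paths from
$(n,N)$ to $(n+1,N+1)$ end with the same factor $(u+v+1)^{-1}$, and the
preceding factors agree because
\begin{equation}\label{eq:uv}
u(u+v)^{-1}v=u-u(u+v)^{-1}u=v(u+v)^{-1}u.
\end{equation}
Adding \eqref{eq:Bn} and \eqref{eq:BN} gives
\begin{equation}\label{eq:Pascal}
B_{n,N}=B_{n+1,N}+B_{n,N+1}.
\end{equation}

\begin{lem}\label{lem:B}
Let $n,N\ge1$.

1) We have $B_{0,N}=U_N(0)^{-1}$ and
$B_{n,1}=-\sum_{\bk\ne\varnothing}s_n(\bk^\vee)\,w(\bk)$.

2) For each $\eps>0$ we have $B_{n,N}=O\bigl((nN)^{\eps-1}\bigr)$, uniformly in
$n$ and $N$.
\end{lem}

\begin{proof}
1) The case $n=0$ of \eqref{eq:BN} reads $B_{0,N+1}=B_{0,N}L(N)^{-1}$, whence
the first formula. By \eqref{eq:Pascal} and \eqref{eq:U} it follows that
\[
B_{1,n}=B_{0,n}-B_{0,n+1}=-\sum_{\bk\ne\varnothing}s_n(\bk)\,w(\bk).
\]
Now $B_{1,1}=-b(1-a-b)^{-1}$, and the rules \eqref{eq:Bn} and \eqref{eq:BN} are
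interchanged by $(n,b)\leftrightarrow(N,a)$. Hence $B_{n,1}$ arises from
$B_{1,n}$ by exchanging $a$ and $b$ after the initial letter $b$ of each word.
This is the second formula.

2) By definition, $B_{n,N}$ is $-b$ times the product, in some order, of
\[
i-b\quad(0<i<n),\qquad j-a\quad(0<j<N),\qquad(l-a-b)^{-1}\quad(0<l<n+N).
\]
Divide each of these factors by its constant term. The constants multiply to
\[
\frac{(n-1)!\,(N-1)!}{(n+N-1)!}=\frac1n\binom{n+N-1}{n}^{-1}\le\frac1{nN}.
\]
In the product of the normalized factors, the coefficient of a word of length
$d$ is bounded in absolute value by that of $y^d$ in
$\prod_i(1+y/i)\prod_j(1+y/j)\prod_l(1-2y/l)^{-1}$. The latter is at most
\[
\biggl(\sum_i\frac1i+\sum_j\frac1j+\sum_l\frac2l\biggr)^d
=O\bigl(\log^d(n+N)\bigr)=O\bigl((nN)^\eps\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Gauss}]
Consider
\[
\Phi_N=\sum_{n=0}^\infty c_nB_{n,N},\qquad c_n=(-1)^n\binom xn.
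\]
For $n\ge1$ we have
\begin{equation}\label{eq:c}
c_n=-\frac xn\prod_{0<i<n}\Bigl(1-\frac xi\Bigr)
=\sum_{m\ge1}\ \sum_{0<n_1<\cdots<n_m=n}\frac{(-x)^m}{n_1\cdots n_m},
\end{equation}
and the product shows that $c_n=O(n^{-1-x})$. Fix $0<\eps<\min(1,1+x)$.
By part 2) of Lemma~\ref{lem:B}, the series $\Phi_N$ converges absolutely, and
\begin{equation}\label{eq:est}
\lim_{n\to\infty}nc_nB_{n,N}=0,\qquad\Phi_N=B_{0,N}+O(N^{\eps-1}).
\end{equation}
By part 1) of the lemma, \eqref{eq:c} and \eqref{eq:cast}, the coefficient of
$w(\bk)$ in $\Phi_1$ for $\bk\ne\varnothing$ is
\begin{equation}\label{eq:Newton}
-\sum_{n=1}^\infty c_n\,s_n(\bk^\vee)=F(\bk;x).
\end{equation}
The sums over $m$ and $n$ may be interchanged here: taking absolute values of
all terms just replaces $x$ by $-|x|$, and $\Phi_1$ converges for that value
too. Thus $\Phi_1=\sum_\bk F(\bk;x)\,w(\bk)$.

Using first \eqref{eq:BN} and then \eqref{eq:Pascal}, we compute
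\begin{align*}
B_{n,N}\cdot(N+x-a)-B_{n,N+1}\cdot(N+x-a-b)
&=xB_{n,N}+(n-x)B_{n,N+1}\\
&=nB_{n,N}-(n-x)B_{n+1,N}.
\end{align*}
Multiply by $c_n$. Since $(n-x)c_n=(n+1)c_{n+1}$, the last expression becomes
\[
nc_nB_{n,N}-(n+1)c_{n+1}B_{n+1,N},
\]
whose sum over $n\ge0$ is $0$ by \eqref{eq:est}. Hence
$\Phi_N\cdot(N+x-a)=\Phi_{N+1}\cdot(N+x-a-b)$, that is,
\begin{equation}\label{eq:contig}
\Phi_N=\Phi_{N+1}\,L(N+x).
\end{equation}
Iterating this and applying \eqref{eq:est}, we obtain
\[
\Phi_1=\Phi_N\,U_N(x)=\bigl(U_N(0)^{-1}+O(N^{\eps-1})\bigr)\,U_N(x).
\]
Each coefficient of $U_N(x)$ is $O(\log^pN)$, so the proposition follows as
$N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:U}, the coefficient of $w(\bk)$ in Proposition~\ref{prop:Gauss} is
\begin{equation}\label{eq:limit}
F(\bk;x)=\lim_{N\to\infty}\sum_{j=0}^r(-1)^{r-j}
\z_N^\star(k_1,\ldots,k_j)\,\z_N^{(x)}(k_r,\ldots,k_{j+1}).
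\end{equation}
Let $R(T)$ be the polynomial on the right of the theorem. By \eqref{eq:Z} and
\eqref{eq:Zstar}, the sum in \eqref{eq:limit} equals $R(\log N+\gamma)+o(1)$.
So the polynomial $R(T)-F(\bk;x)$ tends to $0$ along $T=\log N+\gamma$, and
must vanish identically.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Kaw}]
This is the usual coproduct argument (cf.\ \cite{H1}). The words $e_k=ba^{k-1}$
freely generate the algebra spanned by the $w(\bk)$. Let $\Delta$ be the algebra
homomorphism given by
\[
\Delta(e_k)=e_k\otimes1+1\otimes e_k-\sum_{0<i<k}e_i\otimes e_{k-i},
\]
extended to series degree by degree. Comparison with the recursion
\eqref{eq:bast} shows that any series $f=\sum_\bk f(\bk)w(\bk)$ satisfies
\[
\Delta(f)=\sum_{\bk,\bl}f(\bk\bast\bl)\,w(\bk)\otimes w(\bl).
\]
So $\Delta(f)=f\otimes f$ means that $f(\bk)f(\bl)=f(\bk\bast\bl)$ for all
$\bk,\bl$. The series $L(z)=1-\sum_kz^{-k}e_k$ has this property by the
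definition of $\Delta$. The property passes to products, inverses and limits,
hence to the series in Proposition~\ref{prop:Gauss}. The second assertion is the
coefficient of $x^m$ in the first.
\end{proof}

\section{Further remarks}\label{sec:rem}

\noindent{\bf 1.}
If $a$ and $b$ are made to commute, then
$\Phi_N=B_{0,N}\cdot{}_2F_1(-x,-b;N-a-b;1)$, and Proposition~\ref{prop:Gauss}
becomes Gauss's formula
\[
{}_2F_1(-x,-b;1-a-b;1)
=\frac{\Gamma(1-a-b)\,\Gamma(1+x-a)}{\Gamma(1-a)\,\Gamma(1+x-a-b)}.
\]
Our proof then reduces to Gauss's own, in which a contiguous relation, here
\eqref{eq:contig}, sends the lower parameter to infinity. See \cite[\S2]{Ko} for
its telescoping form. The case $a=0$, $b=-y$ is the identity
\[
\sum_{l=0}^\infty F(\ones{l};x)(-y)^l
=\frac{\Gamma(1+x)\,\Gamma(1+y)}{\Gamma(1+x+y)},
\]
which serves as an input in \cite{KXY}.

\bigskip
\noindent{\bf 2.}
The array $B_{n,N}$ has two precedents. Schlosser \cite[Lemma~3.1]{S} used
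\eqref{eq:uv} to prove addition formulas of the type \eqref{eq:Pascal} for
non-commutative shifted factorials, and derived Chu--Vandermonde summations from
them. He also proposed non-terminating $Q$-Gauss summations as conjectures.
Secondly, by \eqref{eq:Pascal} the coefficients of $-B_{n,N}$ for $n\ge1$ are
the iterated differences of the sequences $s_N(\bk)$, which Kawashima
\cite[\S3]{Kaw} evaluated as nested sums. In particular, \eqref{eq:Pascal} gives
$B_{0,N+1}=\sum_n(-1)^n\binom NnB_{n,1}$, which is the duality of Hoffman
\cite{H2} and Kawashima \cite{Kaw} for multiple harmonic sums. What we add is
the observation that Gauss's argument, run on this array, proves
Theorem~\ref{thm:main}.

\bigskip
\noindent{\bf 3.}
The left side of \eqref{eq:Newton} is Kawashima's Newton series, and
\eqref{eq:Newton} is his computation of its Taylor expansion
\cite[Proposition~5.2]{Kaw}. We have used no interpolation or uniqueness theorem
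for such series. The assumption $x<1$ was needed only in \eqref{eq:Newton}. If
$F(\bk;x)$ is defined by that formula, the same proofs give
Theorem~\ref{thm:main} and the product rule for all $x>-1$.

\bigskip
\noindent{\bf 4.}
The last step, from \eqref{eq:limit} to Theorem~\ref{thm:main}, is taken from
\cite[\S4]{KXY}. There \eqref{eq:limit} is stated, without a detailed proof, for
a function defined by a recursive partial fraction series. That this function
agrees with \eqref{eq:F} is shown in \cite{Y} through a multiple integral
representation. Proposition~\ref{prop:Gauss} replaces both of these steps.
Kawashima's relation itself has further proofs. Kaneko and Yamamoto
\cite[\S6]{KY} derive it from the regularized double shuffle and duality
relations. Hirose, Maesaka, Seki and Watanabe \cite[\S5]{HMSW} use connected
sums to prove a refinement for finite sums, which we do not recover here.

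\begin{thebibliography}{99}

\bibitem{BdM} L.~Boutet de Monvel,
Remark on divergent multizeta series,
\emph{RIMS K\^oky\^uroku} \textbf{1397} (2004).

\bibitem{HMSW} M.~Hirose, T.~Maesaka, S.~Seki and T.~Watanabe,
The $\mathbb{Z}$-module of multiple zeta values is generated by ones for indices
without ones, arXiv:2505.07221.

\bibitem{H1} M.~E.~Hoffman,
Quasi-shuffle products,
\emph{J. Algebraic Combin.} \textbf{11} (2000), 49--68.

\bibitem{H2} M.~E.~Hoffman,
Quasi-symmetric functions and mod $p$ multiple harmonic sums,
\emph{Kyushu J. Math.} \textbf{69} (2015), 345--366.

\bibitem{IKZ} K.~Ihara, M.~Kaneko and D.~Zagier,
Derivation and double shuffle relations for multiple zeta values,
\emph{Compos. Math.} \textbf{142} (2006), 307--338.

\bibitem{KXY} M.~Kaneko, C.~Xu and S.~Yamamoto,
A generalized regularization theorem and Kawashima's relation for multiple zeta
values, arXiv:2011.14338.

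\bibitem{KY} M.~Kaneko and S.~Yamamoto,
A new integral-series identity of multiple zeta values and regularizations,
\emph{Selecta Math.} \textbf{24} (2018), 2499--2521.

\bibitem{Kaw} G.~Kawashima,
A class of relations among multiple zeta values,
\emph{J. Number Theory} \textbf{129} (2009), 755--788.

\bibitem{Ko} T.~H.~Koornwinder,
Identities of nonterminating series by Zeilberger's algorithm,
arXiv:math/9805010.

\bibitem{S} M.~Schlosser,
Summation formulae for noncommutative hypergeometric series,
arXiv:math/0411136.

\bibitem{Y} S.~Yamamoto,
A note on Kawashima functions, arXiv:1702.01377.

\end{thebibliography}

\end{document}
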